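\documentclass[onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Rp{\R_{\geq 0}}
\def\K{\mathcal{K}}
\def\Kinf{\mathcal{K}_\infty}
\def\KL{\mathcal{KL}}
\def\KLL{\mathcal{KLL}}
\def\PD{\mathcal{PD}}
\def\A{\mathcal{A}}
\def\C{\mathcal{C}}
\def\D{\mathcal{D}}
\def\H{\mathcal{H}}
\def\U{\mathcal{U}}
\def\X{\mathcal{X}}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{A correction and a short proof of the Lyapunov characterization of integral input-to-state stability for hybrid systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Noroozi, Khayatian and Geiselhart states that integral input-to-state stability (iISS) of a hybrid system is equivalent to the existence of a smooth iISS-Lyapunov function, and to two dissipativity conditions. As printed, the theorem is false: a planar system satisfies all its hypotheses and is iISS, yet has no smooth storage function. We give a short, self-contained proof of all the remaining implications, under fewer hypotheses. The same proof repairs the false one: a smooth iISS-Lyapunov function exists if and only if the iISS estimate holds for relaxed solutions. The original equivalence follows for discrete-time systems, Lipschitz differential equations and sampled-data systems.
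\end{abstract}

\begin{IEEEkeywords}
Integral input-to-state stability, hybrid systems, converse Lyapunov theorems, relaxed solutions
\end{IEEEkeywords}

\section{Introduction}

Input-to-state stability (ISS) \cite{Son89} bounds the state of a nonlinear system in terms of the amplitude of its input. Its integral variant, iISS \cite{Son98}, uses the energy of the input instead. For Lipschitz differential equations, iISS is equivalent to the existence of a smooth Lyapunov function \cite{ASW}. Difference equations are treated in \cite{Ang}.

For hybrid systems in the sense of \cite{GST}, the corresponding statement is the main theorem of Noroozi, Khayatian and Geiselhart \cite[Theorem 9]{NKG}. It asserts the equivalence of (i) pre-iISS, (ii) the existence of a smooth iISS-Lyapunov function, (iii) dissipativity with detectability, and (iv) dissipativity with 0-input asymptotic stability. The argument for (i)$\Rightarrow$(ii) has eight steps. These involve a robustness theorem, an auxiliary inclusion, two rounds of smoothing, and the converse theorem of \cite{CTG2} for the unforced system. Liu and Russo \cite{LR} avoid the smoothing by working with a nonsmooth function, and they still rely on \cite{CTG2}. Systems with memory are considered in \cite{WLR}, again through a converse theorem for asymptotic stability. We know of no shorter argument for the smooth statement.

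This paper gives a short proof. It cannot be a proof of the theorem exactly as printed, because \emph{the implication (i)$\Rightarrow$(ii) is false} under the hypotheses of \cite{NKG}. We establish the following.
\begin{itemize}
\item The implications (ii)$\Leftrightarrow$(iii)$\Leftrightarrow$(iv)$\Rightarrow$(i) hold, even without the convexity and covering assumptions of \cite{NKG}.
\item Property (i) implies none of the other three, even with these assumptions.
\item All four become equivalent when the estimate in (i) is required of relaxed solutions. Since this requirement is also necessary, the correction loses nothing that is true.
\end{itemize}
The equivalence is proved from the Arzel\`a--Ascoli theorem, Carath\'eodory's theorem and convolution. No converse Lyapunov theorem, comparison lemma or invariance principle is invoked. The main saving comes from working on one compact shell at a time and rewarding elapsed time at a small rate. A single compactness argument then provides robustness and strict decrease together, and a fixed mollifier provides smoothness.

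Several ingredients are borrowed. Our value function is a form of the available storage of Willems \cite{Wil}, used for iISS in \cite{ASW,NKG,LR}. Mollifying the value function of an inflated system is the method of \cite{TP,CTG1}. Summing elementary Lyapunov functions goes back to Conley \cite{Con}; see \cite{BS} for a smooth set-valued version. Our compactness lemma is a variant of standard results \cite[Chapter 6]{GST}, and condition (v) below is modeled on the bounded-energy bounded-state condition of \cite{ASW2,LR}. Cai and Teel \cite{CT05} showed that a hybrid ISS system need not have an ISS-Lyapunov function, and the convexity assumption in \cite{NKG} comes from their ISS theory \cite{CT09}. Our example shows that this assumption is insufficient for iISS.

Sections~\ref{sec:not} and~\ref{sec:def} fix notation and definitions. Section~\ref{sec:main} contains the theorem, the counterexample and the proofs. Section~\ref{sec:cases} gives cases in which relaxation is unnecessary, and Section~\ref{sec:con} concludes. The compactness lemma is proved in the Appendix.

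\section{Notation}\label{sec:not}

We write $|\cdot|$ for the Euclidean norm and $\co$ for the convex hull. Smooth means $C^\infty$. The class $\PD$ consists of the continuous maps $\Rp\to\Rp$ that vanish exactly at $0$. Its strictly increasing members form $\K$, and the unbounded members of $\K$ form $\Kinf$. A function $\beta(r,s)$ is in $\KL$ if it is of class $\K$ in $r$ and is continuous, nonincreasing and convergent to $0$ in $s$. A function $\beta(r,t,j)$ is in $\KLL$ if fixing either $t$ or $j$ leaves a $\KL$ function.

Let $\X\subset\R^n$ be open and let $\A\subset\X$ be nonempty and compact. A \emph{proper indicator} for $\A$ on $\X$ is a continuous function $\omega\colon\X\to\Rp$ with zero set $\A$ and compact sublevel sets. We fix $\A$ and $\omega$ throughout. Any two proper indicators bound each other through $\Kinf$ functions, as one sees by taking extrema of one over the sublevel and superlevel sets of the other.

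\section{Hybrid Systems and Stability Definitions}\label{sec:def}

We study the system $\H$ given by
\begin{equation}\label{eq:H}
\dot x=f(x,u),\quad (x,u)\in\C;\qquad\qquad x^+=g(x,u),\quad (x,u)\in\D,
\end{equation}
with $x\in\X$ and $u\in\U\subset\R^d$. We always assume the following.
\begin{itemize}
\item[A1)] $\U$ is closed, and $\C,\D$ are closed relative to $\X\times\U$.
\item[A2)] The maps $f\colon\C\to\R^n$ and $g\colon\D\to\X$ are continuous.
\end{itemize}
The theorem in \cite{NKG} has two further hypotheses, which we do \emph{not} assume.
\begin{itemize}
\item[A3)] The set $\{f(x,u): u\in\U,\ |u|\le\epsilon\}$ is convex for all $x\in\X$ and $\epsilon\ge0$.
\item[A4)] Every $x\in\X$ satisfies $(x,0)\in\C\cup\D$.
\end{itemize}

Solutions are understood as in \cite{GST,NKG}. A compact hybrid time domain is a set $\bigcup_{j=0}^J[t_j,t_{j+1}]\times\{j\}$ with $0=t_0\le\dots\le t_{J+1}$. Its \emph{length} is $t_{J+1}+J$. A general hybrid time domain is an increasing union of compact ones, each an initial part of the next. A \emph{hybrid arc} is a function on such a domain that is locally absolutely continuous in $t$. It is \emph{complete} if its domain is unbounded.

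A \emph{solution pair} $(x,u)$ consists of a hybrid arc $x$ in $\X$ and an input $u$ on the same domain, measurable and locally essentially bounded in $t$. The pair starts in $\C\cup\D$, satisfies the first part of \eqref{eq:H} almost everywhere on each flow interval, and satisfies the second part at each jump. If $u\equiv0$, we call $x$ a \emph{0-input solution}. For $\gamma_1,\gamma_2\in\K$, the energy $\|u_{(t,j)}\|_{\gamma_1,\gamma_2}$ is the integral of $\gamma_1(|u|)$ over the flows up to $(t,j)$, plus the sum of $\gamma_2(|u|)$ over the first $j$ jumps.

Relaxed solutions are obtained by convexifying velocity and energy rate jointly.

\begin{definition}
Let $\gamma\in\K$. A \emph{$\gamma$-relaxed solution} is a hybrid arc $(x,e)$ in $\X\times\R$, with compact domain and $e(0,0)=0$, such that for some $R\geq 0$
\begin{align*}
(\dot x,\dot e)&\in\co\{(f(x,u),\gamma(|u|)):(x,u)\in\C,\ |u|\le R\}&&\text{a.e.\ during flows},\\
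(x^+,e^+-e)&\in\{(g(x,u),\gamma(|u|)):(x,u)\in\D\}&&\text{at jumps}.
\end{align*}
\end{definition}

Every solution pair, restricted to a compact domain, gives a $\gamma$-relaxed solution with $e(t,j)=\|u_{(t,j)}\|_{\gamma,\gamma}$.

\subsection{Stability Notions}

\begin{definition}
$\H$ is \emph{pre-iISS} if, for some $\alpha\in\Kinf$, $\beta\in\KLL$ and $\gamma_1,\gamma_2\in\K$, all solution pairs satisfy
\begin{equation}\label{eq:iiss}
\alpha(\omega(x(t,j)))\le\beta(\omega(x(0,0)),t,j)+\|u_{(t,j)}\|_{\gamma_1,\gamma_2}
\end{equation}
on their domains. It is \emph{relaxed pre-iISS} if, for some such $\alpha,\beta$ and some $\gamma\in\K$, all $\gamma$-relaxed solutions satisfy \eqref{eq:iiss} with $e(t,j)$ as the last term.
\end{definition}

To treat flows and jumps together, for a smooth $V$ we put
\[
\Delta V(x,u):=\langle\nabla V(x),f(x,u)\rangle\ \text{ on }\C,\qquad
\Delta V(x,u):=V(g(x,u))-V(x)\ \text{ on }\D.
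\]
Thus $\Delta V$ is a continuous function on the \emph{disjoint} union of $\C$ and $\D$, and it is linear in $V$. An inequality for $\Delta V$ always refers to both parts.

\begin{definition}
$\H$ is \emph{smoothly dissipative} if there are a smooth \emph{storage function} $V\colon\X\to\Rp$, functions $\alpha_1,\alpha_2\in\Kinf$ and $\sigma\in\K$, and a continuous $\rho\colon\X\to\Rp$ vanishing on $\A$, such that
\begin{equation}\label{eq:V}
\alpha_1(\omega(x))\le V(x)\le\alpha_2(\omega(x)),\qquad \Delta V(x,u)\le-\rho(x)+\sigma(|u|).
\end{equation}
If $\rho=\alpha_3\circ\omega$ with $\alpha_3\in\PD$, then $V$ is an \emph{iISS-Lyapunov function}.
\end{definition}

\begin{definition}
The distance to $\A$ is \emph{0-input detectable} relative to $K\subset\X$ if every complete 0-input solution contained in $K$ converges to $\A$. The system is \emph{0-input pre-AS} if $\A$ is Lyapunov stable for 0-input solutions, each 0-input solution stays in a compact subset of $\X$, and each complete one converges to $\A$.
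\end{definition}

\begin{remark}
The last notion is global on $\X$. It is worded locally in \cite{NKG}, but used globally there, and (iv) below must be read globally. For example, $\dot x=-x\max\{0,1-|x|\}$ is locally asymptotically stable and has the storage function $x^2$, yet every $x$ with $|x|\ge1$ is an equilibrium.
\end{remark}

The inequality $\langle\nabla V(x),v\rangle\le-\rho(x)+c$ is preserved by convex combinations of pairs $(v,c)$. Hence \eqref{eq:V} gives, along every $\sigma$-relaxed solution,
\begin{equation}\label{eq:diss}
V(x(t,j))+I_\rho(t,j)\le V(x(0,0))+e(t,j).
\end{equation}
Here $I_\rho$ is the integral of $\rho(x)$ over the flows plus its sum over the states from which jumps occur.

\section{Main Results}\label{sec:main}

We first state the compactness lemma on which the proof rests. Fix a compact set $S\subset\X$, a number $R\ge0$, and a continuous function $\ell\colon\X\times\U\to\Rp$ with $\ell(y,u)>0$ for $u\ne0$. Let $\C_S$ and $\D_S$ be the parts of $\C$ and $\D$ on which the state is in $S$ and $|u|\le R$. Both are compact. For $\delta\ge0$ and $x\in\R^n$, put
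\[
F_\delta(x):=\co\{(f(y,u),\ell(y,u)):(y,u)\in\C_S,\ |x-y|\le\delta\}.
\]
A \emph{$\delta$-path} is a hybrid arc $(x,e)$ in $\R^n\times\R$, with compact domain and $e(0,0)=0$, such that
\begin{itemize}
\item $(\dot x,\dot e)\in F_\delta(x)$ almost everywhere during flows;
\item for each jump, some $(y,u)\in\D_S$ satisfies $|x-y|\le\delta$, $|x^+-g(y,u)|\le\delta$ and $e^+=e+\ell(y,u)$.
\end{itemize}
The final value of $e$ is the \emph{cost} of the path. Paths of length zero are allowed at every point of $\R^n$. Paths can be cut and concatenated, and their lengths and costs add.

\begin{lemma}\label{L:comp}
Let $\delta_i\to0$, and for each $i$ take a $\delta_i$-path of length $T_i>0$ and cost $E_i$.
\begin{itemize}
\item[(a)] If $(T_i)$ is bounded, then along a subsequence the initial states, final states, lengths and costs converge to those of a $0$-path whose states lie in $\X$.
\item[(b)] If $T_i\to\infty$ and $E_i/T_i\to0$, then $\H$ has a complete 0-input solution contained in the set $\{x\in S:\ell(x,0)=0\}$.
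\end{itemize}
\end{lemma}
\begin{proof}
See the Appendix.
\end{proof}

In the following theorem, (i)--(iv) are the four properties of \cite[Theorem 9]{NKG}.

\begin{theorem}\label{T:main}
Under A1) and A2), consider these properties.
\begin{itemize}
\item[(i)] $\H$ is pre-iISS.
\item[(i$^*$)] $\H$ is relaxed pre-iISS.
\item[(ii)] $\H$ has a smooth iISS-Lyapunov function.
\item[(iii)] $\H$ is smoothly dissipative, and the distance to $\A$ is 0-input detectable relative to $\{\rho=0\}$.
\item[(iv)] $\H$ is 0-input pre-AS and smoothly dissipative with $\rho\equiv0$.
\item[(v)] No complete 0-input solution stays in a compact subset of $\X\setminus\A$, and there are $\alpha,\bar\alpha\in\Kinf$ and $\gamma\in\K$ such that all $\gamma$-relaxed solutions satisfy
\begin{equation}\label{eq:bebs}
\alpha(\omega(x(t,j)))\le\bar\alpha(\omega(x(0,0)))+e(t,j).
\end{equation}
\end{itemize}
Then (i$^*$), (ii), (iii), (iv) and (v) are equivalent, and they imply (i). Property (i) does not imply them, even if A3) and A4) hold.
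\end{theorem}

\begin{proof}
The last assertion is proved in Subsection~\ref{ss:ex}, the implication (ii)$\Rightarrow$(i$^*$) in Subsection~\ref{ss:dir}, and (v)$\Rightarrow$(ii) in Subsection~\ref{ss:conv}.

Since solution pairs give relaxed solutions, (i$^*$) implies (i). It also implies (v), with $\bar\alpha=\alpha+\beta(\cdot,0,0)$, because \eqref{eq:iiss} makes complete 0-input solutions converge to $\A$. Next, (ii) implies (iii) because the zero set of $\alpha_3\circ\omega$ is $\A$. By \eqref{eq:diss}, (iv) implies (v) with $(\alpha,\bar\alpha,\gamma)=(\alpha_1,\alpha_2,\sigma)$.

It remains to show (iii)$\Rightarrow$(iv). As $\rho\ge0$, we may drop it from \eqref{eq:V}. Moreover, $V$ does not increase along 0-input solutions, which gives stability and boundedness. Suppose that a complete 0-input solution $x$ does not converge to $\A$. Then $V(x)$ has a positive limit, so $x$ stays in a compact set $S\subset\X\setminus\A$. Take $R=0$ and $\ell(y,u)=\rho(y)+|u|$. The initial parts of $(x,I_\rho)$ are arbitrarily long $0$-paths, and by \eqref{eq:diss} they cost at most $V(x(0,0))$. Lemma~\ref{L:comp}(b) yields a complete 0-input solution in $S\cap\{\rho=0\}$, contrary to detectability.
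\end{proof}

\subsection{A counterexample}\label{ss:ex}

Let $\X=\R^2$, $\U=\R$, $\A=\{0\}$ and $\omega=|\cdot|$. Consider
\begin{equation}\label{eq:ex}
\begin{aligned}
f(x,u)&=\big(1,\ (1-u)(\exp(-x_1)+u^2)\big),&\qquad\C&=\{(x,u):x_2=0\},\\
g(x,u)&=0,&\D&=\R^2\times\R.
\end{aligned}
\end{equation}
Clearly A1), A2) and A4) hold. The set $\{f(x,u):|u|\le\epsilon\}$ is a vertical segment, so A3) holds too.

\emph{The system is pre-iISS.} On a flow interval of positive length we have $x_2\equiv0$. Hence $\dot x_2=0$, and so $u=1$, almost everywhere. The integral of $|u|$ over the flows up to $(t,j)$ therefore equals $t$. With $\xi=x(0,0)$, we have $|x(t,0)|\le|\xi|+t$, and $|x(t,j)|\le t$ for $j\ge1$. Distinguishing $t\ge|\xi|$ from $t<|\xi|$ gives
\[
|x(t,j)|\le|\xi|\exp(|\xi|-t-j)+2t .
\]
This implies \eqref{eq:iiss} with $\alpha=\id$, $\beta(r,t,j)=r\exp(r-t-j)$ and $\gamma_1(s)=\gamma_2(s)=2s$.

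\emph{The system has no storage function, even of class $C^1$.} Suppose that $V$ satisfies \eqref{eq:V}. At the point $(s,0)$, write $\nabla V=(p,q)$ and $m=\exp(-s)$. The flow inequalities for $u=0$ and $u=2$ give
\[
p+mq\le0,\qquad p-(m+4)q\le\sigma(2).
\]
Multiply the first by $m+4$ and the second by $m$, and add. This yields $(2m+4)p\le m\sigma(2)$, so $p\le\sigma(2)\exp(-s)/4$. Thus $V(s,0)\le V(0,0)+\sigma(2)/4$ for all $s\ge0$, which contradicts $V(s,0)\ge\alpha_1(s)$. So (ii), (iii) and (iv) all fail.

\begin{remark}
A mixture of $u=0$ and $u=2$ that gives weight $m/(2m+4)$ to $u=2$ travels to infinity along the axis with finite energy. Assumption A3) provides an ordinary input with the same velocity, namely $u=1$. It bounds the amplitude of that input by the largest amplitude in the mixture, but it does not bound its energy by the average energy.
\end{remark}

\subsection{Proof of the implication (ii)$\Rightarrow$(i$^*$)}\label{ss:dir}

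Let $\beta_0(r,s)$ be the supremum of $0$ and of the numbers $V(x(t,j))-2e(t,j)$, over all $\sigma$-relaxed solutions with $V(x(0,0))\le r$ and all $(t,j)$ in their domains with $t+j\ge s$. This function is nondecreasing in $r$ and nonincreasing in $s$. By \eqref{eq:diss}, it is at most $r$.

Suppose that one of these numbers is at least $\varepsilon>0$. Then \eqref{eq:diss} gives $e(t,j)\le r$. Applied before and after any intermediate time, it also gives $\varepsilon\le V(x)\le2r$ at all times up to $(t,j)$. Let $\mu>0$ be the minimum of $\alpha_3\circ\omega$ on the compact set $\{\varepsilon\le V\le2r\}$. Using \eqref{eq:diss} once more, we get $(t+j)\mu\le2r$. Hence $\beta_0(r,s)\to0$ as $s\to\infty$.

It follows that
\[
\beta_1(r,s):=\frac{r}{1+s}+\int_1^2\!\!\int_0^1\beta_0(\lambda r,\max\{s-\tau,0\})\,d\tau\,d\lambda
\]
is a $\KL$ function with $\beta_1\ge\beta_0$. Therefore
\[
\tfrac12\alpha_1(\omega(x(t,j)))\le\tfrac12\beta_1\big(\alpha_2(\omega(x(0,0))),t+j\big)+e(t,j),
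\]
which is (i$^*$). \hfill$\Box$

\subsection{Proof of the implication (v)$\Rightarrow$(ii)}\label{ss:conv}

There are three steps: 1) we construct a smooth, strictly dissipative function on a compact set away from $\A$; 2) we cut it off to obtain a global building block; 3) we add the blocks.

Put $w:=\alpha\circ\omega$, which is again a proper indicator, and $b:=\bar\alpha\circ\alpha^{-1}\in\Kinf$. Enlarging $\bar\alpha$, we may assume $b\ge\id$. For $N>0$, let $w_N:=\min\{w,N\}$ on $\X$ and $w_N:=N$ on $\R^n\setminus\X$. This function is continuous on $\R^n$ and constant outside a compact set. By \eqref{eq:bebs} and $b\ge\id$, every $\gamma$-relaxed solution satisfies
\begin{equation}\label{eq:wN}
w_N(x(t,j))\le b(w_N(x(0,0)))+e(t,j).
\end{equation}

\subsubsection{A local storage function}

\begin{lemma}\label{L:loc}
For every compact $S\subset\X\setminus\A$ and all $R,N,r>0$, there are $\delta>0$ and a smooth $U\colon\R^n\to\R$ such that
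\begin{gather}
w_N-r\le U\le b\circ w_N+r,\label{eq:U1}\\
\Delta U(x,u)\le\gamma(|u|)-\delta\qquad\text{whenever }x\in S,\ |u|\le R.\label{eq:U2}
\end{gather}
\end{lemma}

\begin{proof}
Take $\ell(y,u)=\gamma(|u|)$. We claim that, for all sufficiently small $\delta>0$, every $\delta$-path from $p$ to $q$, of length $T$ and cost $E$, satisfies
\begin{equation}\label{eq:claim}
w_N(q)+\delta T-E\le b(w_N(p))+r/2 .
\end{equation}
Otherwise there are $\delta_i\to0$ and $\delta_i$-paths that violate \eqref{eq:claim} with $\delta=\delta_i$. Their lengths $T_i$ are positive, since $b\ge\id$. After passing to a subsequence, one of two cases occurs.
\begin{itemize}
\item The $T_i$ are bounded. Then $\delta_iT_i\to0$, and Lemma~\ref{L:comp}(a) gives a $\gamma$-relaxed solution that violates \eqref{eq:wN}.
\item $T_i\to\infty$. The costs satisfy $E_i\le N+\delta_iT_i$, so $E_i/T_i\to0$. Lemma~\ref{L:comp}(b) gives a complete 0-input solution in $S$, which (v) excludes.
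\end{itemize}
This proves the claim. Fix such a $\delta$, so small that $w_N$ and $b\circ w_N$ change by at most $r/2$ over distances up to $\delta$. Define
\[
U_0(p):=\sup\,\{w_N(q)+\delta T-E\},
\]
where the supremum is over all $\delta'$-paths starting at $p$, with any $\delta'<\delta$. The path of length zero and \eqref{eq:claim} give
\[
w_N\le U_0\le b\circ w_N+r/2 .
\]
Translating the states of a $\delta'$-path by a vector $v$ produces a $(\delta'+|v|)$-path of the same length and cost. Since $w_N$ is continuous, $U_0$ is therefore lower semicontinuous, and in particular measurable.

Let $x\in S$, $|u|\le R$ and $|v|\le\delta/2$. If $(x,u)\in\D$, the jump from $x+v$ to $g(x,u)+v$ is a $\delta/2$-path of length $1$ and cost $\gamma(|u|)$. If $(x,u)\in\C$ and $h>0$ satisfies $h|f(x,u)|\le\delta/4$, the segment $t\mapsto x+v+tf(x,u)$, $0\le t\le h$, is a $3\delta/4$-path of length $h$ and cost $h\gamma(|u|)$. Placing these in front of other paths gives, respectively,
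\begin{align*}
U_0(g(x,u)+v)-U_0(x+v)&\le\gamma(|u|)-\delta,\\
U_0(x+hf(x,u)+v)-U_0(x+v)&\le h\,(\gamma(|u|)-\delta).
\end{align*}
Let $\psi$ be a smooth probability density supported in $\{|v|\le\delta/2\}$, and set $U(x):=\int U_0(x+v)\psi(v)\,dv$. Then $U$ is smooth and satisfies \eqref{eq:U1}. Integrate the last two inequalities against $\psi$, divide the second by $h$, and let $h\to0$. This gives \eqref{eq:U2}.
\end{proof}

\subsubsection{Building blocks}
Put $\kappa(s):=b(2\gamma(s))$. Then $\kappa\in\K$ and $\kappa\ge\gamma$.

\begin{lemma}\label{L:block}
For all $r,M>0$, there is a smooth $W\colon\X\to[0,M]$ such that
\begin{itemize}
\item[(a)] $W=0$ on $\{b\circ w\le r\}$, and $W=M$ outside a compact subset of $\X$;
\item[(b)] $\Delta W(x,u)\le\kappa(|u|)$ whenever $|u|\le M$;
\item[(c)] $W(x)>0$ and $\Delta W(x,0)<0$ whenever $4r\le w(x)\le8r$.
\end{itemize}
\end{lemma}

\begin{proof}
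Choose $a>0$ with $b(2b(a))\le r$; in particular, $a\le b(a)\le r$. Choose $N>M+b(8r)+3r$. Let $U$ be given by Lemma~\ref{L:loc} for $S=\{a\le w\le N\}$ and $R=M$. Since $N-3r>M$, there is a smooth $\theta\colon\R\to[0,M]$ with
\[
\theta=0\text{ on }(-\infty,2r],\qquad 0<\theta'\le1\text{ on }(2r,N-r),\qquad\theta=M\text{ on }[N-r,\infty).
\]
Set $W:=\theta\circ U$. By \eqref{eq:U1}, $W=0$ where $b\circ w\le r$, and $W=M$ where $w\ge N$. This proves (a).

For (b), let $|u|\le M$ and distinguish three cases.
\begin{itemize}
\item If $x\in S$, then $\Delta W\le\max\{\Delta U,0\}\le\gamma(|u|)$, because $0\le\theta'\le1$.
\item If $w(x)>N$, then $W$ attains its maximum at $x$, so $\Delta W\le0$.
\item If $w(x)<a$, then $W(x)=0$ and $\nabla W(x)=0$, so only jumps matter. Applying \eqref{eq:wN} to a single jump gives $w_N(g(x,u))\le b(a)+\gamma(|u|)$. Hence
\[
U(g(x,u))\le b\big(b(a)+\gamma(|u|)\big)+r\le b(2b(a))+b(2\gamma(|u|))+r\le2r+\kappa(|u|),
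\]
and so $W(g(x,u))\le\kappa(|u|)$.
\end{itemize}

In (c), we have $x\in S$ and $3r\le U(x)\le b(8r)+r<N-r$. Thus $W(x)>0$ and $\theta'(U(x))>0$. Since $\theta$ is nondecreasing and $\Delta U(x,0)\le-\delta$, we get $\Delta W(x,0)<0$ for both flows and jumps.
\end{proof}

\subsubsection{Summation}
For $k\in\Z$, let $W_k$ be the block with $r=2^k$ and $M=2^{|k|}$. Its gradient has compact support. For $k\ge0$, put $c_k:=2^{-k}$. For $k<0$, choose $c_k\in(0,2^{-|k|}]$ so small that $c_kW_k$ and its partial derivatives up to order $|k|$ are bounded by $2^{-|k|}$. Define
\[
V:=\sum_{k\in\Z}c_kW_k .
\]

The terms with $k\ge0$ form a locally finite sum by Lemma~\ref{L:block}(a). The remaining series converges uniformly with all its derivatives. Hence $V$ is smooth. It vanishes on $\A$. It is positive elsewhere, because the shells in Lemma~\ref{L:block}(c) cover $\X\setminus\A$. Every term with $k\ge0$ equals $1$ outside a compact set, so the sublevel sets of $V$ are compact. Thus $V$ is a proper indicator, and the bounds on $V$ in \eqref{eq:V} hold.

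Let $m_k(s)$ be the supremum of $0$ and of the values $\Delta W_k(x,u)$ with $|u|\le s$. It is finite, since $W_k$ is bounded and $\nabla W_k$ has compact support. As $\sum_kc_k\le3$, Lemma~\ref{L:block}(b) gives
\[
\Delta V(x,u)\le3\kappa(|u|)+\sum_{k:\;2^{|k|}<|u|}c_km_k(|u|).
\]
The last sum has finitely many terms, is nondecreasing in $|u|$, and vanishes for $|u|\le1$. Hence $\Delta V(x,u)\le\sigma_0(|u|)$ for some $\sigma_0\in\K$. By Lemma~\ref{L:block}(b) and (c), we also have $\Delta V(x,0)<0$ for $x\notin\A$.

Finally, put
\[
\eta(x,u):=2\sigma_0(|u|)-\Delta V(x,u)\ge\sigma_0(|u|),\qquad
\alpha_3(s):=\min\Big\{s,\ \inf_{(x,u)}\big[\eta(x,u)+|\omega(x)-s|\big]\Big\},
\]
where the infimum is over the disjoint union of $\C$ and $\D$. The function $\alpha_3$ is nonnegative and $1$-Lipschitz. It satisfies $\alpha_3(0)=0$ and $\alpha_3(\omega(x))\le\eta(x,u)$.

Suppose that $\alpha_3(s)=0$ for some $s>0$. A minimizing sequence then has $u_i\to0$ and $\omega(x_i)\to s$. A subsequence converges, within $\C$ or within $\D$, to a point $(x,0)$ with $x\notin\A$ and $\eta(x,0)=0$. This contradicts $\Delta V(x,0)<0$. Therefore $\alpha_3\in\PD$, and
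\[
\Delta V(x,u)\le-\alpha_3(\omega(x))+2\sigma_0(|u|).
\]
So $V$ is a smooth iISS-Lyapunov function. \hfill$\Box$

\section{iISS without Relaxation}\label{sec:cases}

We now give three situations in which the implication (i)$\Rightarrow$(ii) is valid. Two classical facts are used, in this section only \cite[Chapters 8 and 10]{AF}.
\begin{itemize}
\item \emph{Measurable selection.} A set-valued map from an interval to $\R^d$ with nonempty closed values and measurable graph has a Lebesgue measurable selection.
\item \emph{The Filippov--Wa\.zewski theorem.} Let $K$ be compact, and let $h(t,z,u)$ be continuous and locally Lipschitz in $z$, uniformly in $t$ and $u\in K$. On a compact interval, each solution of $\dot z\in\co h(t,z,K)$ is a uniform limit of solutions of $\dot z=h(t,z,u(t))$ with the same initial value and with measurable $u(t)\in K$.
\end{itemize}

\begin{corollary}\label{C:cases}
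Let $\H$ be pre-iISS, with $\alpha,\beta,\gamma_1,\gamma_2$ as in \eqref{eq:iiss}. Each of the following conditions implies (ii), (iii) and (iv).
\begin{itemize}
\item[(a)] For every $x$, the set $\{(f(x,u),c):(x,u)\in\C,\ c\ge\gamma_1(|u|)\}$ is convex.
\item[(b)] The state splits as $x=(\zeta,\tau)$, with $\X=\R^m\times\X_0$, $\C=\R^m\times\C_0\times\U$ and $\D=\R^m\times\D_0\times\U$. The $\tau$-components of $f$ and $g$ depend only on $\tau$, and $f$ is Lipschitz in $\zeta$ on compact subsets of $\C$.
\item[(c)] For some continuous $\nu\colon\X\to\Rp$ that is positive off $\A$, estimate \eqref{eq:iiss} remains valid when flows may follow $\dot x=f(y,u)$ for any $y$ with $(y,u)\in\C$ and $|y-x|\le\nu(x)$.
\end{itemize}
\end{corollary}

\begin{proof}
We verify (v). Its first part follows from \eqref{eq:iiss}. Put $\gamma=\max\{\gamma_1,\gamma_2\}$ and $\bar\alpha=\alpha+\beta(\cdot,0,0)$. It suffices to prove \eqref{eq:bebs} at the final time of a $\gamma$-relaxed solution $(x,e)$ of positive length. Let $R$ be its input bound.

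(a) At almost every flow time, $(\dot x,\dot e)=\sum_k\lambda_k(f(x,u_k),\gamma(|u_k|))$ is a convex combination with $|u_k|\le R$. By convexity, there is $u$ with $(x,u)\in\C$, $f(x,u)=\dot x$ and
\[
\gamma_1(|u|)\le\sum_k\lambda_k\gamma_1(|u_k|)\le\min\{\dot e,\gamma_1(R)\}.
\]
In particular, $|u|\le R$. Select such a $u$ measurably, and keep the inputs at the jumps. We obtain a solution pair $(x,u)$ with energy at most $e$, to which \eqref{eq:iiss} applies.

(b) Keep the time domain, the component $\tau$ and the inputs at the jumps. On each flow interval, apply the Filippov--Wa\.zewski theorem to $z=(\zeta,e)$, with $K=\{u\in\U:|u|\le R\}$. By Gronwall's inequality, the approximations still converge if their initial values merely converge. Since $g$ is continuous, induction over the flow intervals gives solution pairs from $x(0,0)$ whose final states and energies $\|u\|_{\gamma,\gamma}$ converge to the final values of $x$ and $e$. Pass to the limit in \eqref{eq:iiss}.

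(c) Suppose first that $x$ avoids $\A$ on its flow intervals of positive length. Then $\nu$ has a positive lower bound near these parts of $x$. Let $S$ be the range of $x$, let $\ell=\gamma(|u|)$, and let $L$ bound $|f|$ on $\C_S$. Divide the flow intervals into short intervals $[t,t+h]$. On each, the difference quotient of $(x,e)$ lies in the compact convex set $F_{Lh}(x(t))$. It is therefore a convex combination $\sum_k\lambda_k(f(y_k,u_k),\gamma(|u_k|))$ with $|y_k-x(t)|\le Lh$.

Follow the constant velocities $f(y_k,u_k)$ in turn, for times $\lambda_kh$, with inputs $u_k$. The resulting polygonal arc has the same endpoints and the same $\gamma$-energy, and it stays within $2Lh$ of every $y_k$. For small $h$ it obeys the enlarged flow rule, so \eqref{eq:iiss} gives \eqref{eq:bebs}.

If $x$ meets $\A$, consider its last visit. If this is the final time, \eqref{eq:bebs} is trivial. If a jump follows, apply the preceding argument from the visit onward. If a flow follows, apply it from a slightly later time and let that time decrease to the time of the visit. In both cases the final value of $\alpha(\omega(x))$ is at most that of $e$.
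\end{proof}

Case (a) includes all discrete-time systems, for which $\C=\emptyset$. Case (b) includes the Lipschitz differential equations of \cite{ASW}, for which $\tau$ is absent. It also includes the sampled-data systems of \cite[Section V]{NKG} with locally Lipschitz flow maps, for which $\tau$ is the clock. For these classes, (i)--(iv) are equivalent as originally stated.

\begin{remark}
The first of the eight steps in \cite{NKG} is the claim that some inflation $\H_\sigma$ of a pre-iISS system is pre-iISS \cite[Theorem 13]{NKG}. Its conclusion implies (c), with the functions in \eqref{eq:iiss} taken from $\H_\sigma$. Our proof therefore recovers all that the other seven steps derive from that claim. It also shows that the claim fails for system \eqref{eq:ex}. The gap is in \cite[Appendix C]{NKG}, where a remark asserts that inflated solutions can be approximated by true solutions with no more input energy.
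\end{remark}

\section{Conclusions}\label{sec:con}

A hybrid system with closed flow and jump sets and continuous maps has a smooth iISS-Lyapunov function exactly when its relaxed solutions satisfy an iISS estimate. The two dissipativity conditions of \cite{NKG} are equivalent to this property. The estimate for ordinary solutions is strictly weaker, even under the convexity assumption that suffices for ISS. Corollary~\ref{C:cases} closes the gap for several standard classes, and it would be useful to find further conditions that do so when $\C$ and $\D$ constrain the whole state.

\appendix[Proof of Lemma~\ref{L:comp}]

Write $z_i=(x_i,e_i)$ for the given paths.

(a) Along a subsequence, all paths have the same number of jumps and the endpoints of their flow intervals converge. Since $T_i>0$, the initial state of $z_i$ is within $\delta_i$ of $S$. Velocities, jump targets and jump costs are bounded, because $\C_S$ and $\D_S$ are compact. Extend each flow piece by constants outside its interval. The pieces are then uniformly bounded and uniformly Lipschitz. By the Arzel\`a--Ascoli theorem, they converge uniformly along a further subsequence.

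The limits form a hybrid arc $z=(x,e)$ with the limiting initial state, final state, length and cost. Its jumps satisfy the jump condition with $\delta=0$, by compactness of $\D_S$ and continuity of $g$ and $\ell$.

Let $t$ be an interior point of a flow interval of $z$ at which $z$ is differentiable; we suppress the jump index. Fix $\delta>0$. For small $h>0$ and large $i$, we have $|x_i(s)-x(t)|+\delta_i\le\delta$ for all $s\in[t,t+h]$. Hence $\dot z_i\in F_\delta(x(t))$ almost everywhere on this interval. The set $F_\delta(x(t))$ is compact and convex, so it contains $(z_i(t+h)-z_i(t))/h$. Letting $i\to\infty$ and then $h\to0$ gives $\dot z(t)\in F_\delta(x(t))$.

By Carath\'eodory's theorem, each point of $F_\delta(x(t))$ is a convex combination of $n+2$ of the points that generate it. Compactness of $\C_S$ then gives $\bigcap_{\delta>0}F_\delta(x(t))=F_0(x(t))$. Thus $z$ is a $0$-path. Its states lie in $S\cup g(\D_S)\subset\X$.

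(b) Cut $z_i$ each time the length accumulated since the previous cut reaches or exceeds $1$, and discard the remainder. This gives $N_i\ge(T_i-1)/2$ consecutive pieces with lengths in $[1,2]$. Fix an integer $m\geq1$. For large $i$, some group of $m$ consecutive pieces costs at most $E_i/\lfloor N_i/m\rfloor$, and this bound tends to $0$ as $i\to\infty$. So for every $m$ we can select $m$ consecutive pieces of some $z_i$, with $i\ge m$, whose total cost is at most $1/m$.

By (a) and a diagonal argument, there is one subsequence of values of $m$ along which, for every $k$, the $k$th selected piece converges in the sense of (a). Each limit is a $0$-path of length at least $1$ and cost $0$, and it starts where the preceding limit ends. Their concatenation is a complete hybrid arc $(x,e)$ with $e\equiv0$.

A convex combination of values of $\ell$ vanishes only if every value with positive weight vanishes, and this forces $u=0$. Hence $x$ flows and jumps according to \eqref{eq:H} with $u=0$. Moreover, $x\in S$ and $\ell(x,0)=0$ before each jump and almost everywhere during flows. Every point of a complete domain either precedes a jump or lies in a flow interval of positive length. By continuity and A1), the relations $x\in S$, $\ell(x,0)=0$ and $(x,0)\in\C\cup\D$ therefore hold on the whole domain. So $x$ is the required 0-input solution. \hfill$\Box$

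\end{document}
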